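\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\G}{\mathcal{G}}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\mass}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Deterministic Almost Stable Matchings\\ in Time Nearly Linear in the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if every participant in the stable marriage problem has at most $\Delta$ acceptable partners, then a matching $M$ with at most $\epsilon\size{M}$ blocking pairs can be found in $O(\epsilon^{-1}\Delta\log^3\Delta)$ synchronous communication steps. The algorithm is deterministic and needs no identifiers. This improves the $O(\epsilon^{-1}\Delta^2)$ bound of Flor\'een, Kaski, Polishchuk, and Suomela, and it is optimal up to the factor $\log^3\Delta$. Ties are allowed.

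More generally, $O(\delta^{-1}\log^3\Delta)$ steps suffice to find a matching $M$ that is exactly stable once at most $\delta\size{M}$ unmatched participants are removed. As an application, we find a matching that is blocked by at most an $\epsilon$ fraction of all acceptable pairs, deterministically in $O(\epsilon^{-1}\log^5\Delta)$ steps.
\end{abstract}

\section{Introduction}

Whom a participant marries in a stable matching may depend on preferences arbitrarily far away in the network. Flor\'een, Kaski, Polishchuk, and Suomela \cite{fkps} showed that the problem becomes local if a few blocking pairs are tolerated: one can simply stop the Gale--Shapley algorithm \cite{gs} early. Their running time is independent of the size of the network and quadratic in the length of the preference lists.

In this paper we make the dependence on the list length nearly linear. We also finish with the Gale--Shapley algorithm, but the participants first shorten their lists until only a constant number of edges per couple remain.

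\subsection{Matchings}

We use the terminology of \cite{fkps}. An instance is a \emph{bicoloured graph} $\G=(R\cup B,E)$, that is, a simple graph in which each edge joins a \emph{red} node of $R$ to a \emph{blue} node of $B$. Every node ranks its incident edges, and $f\succ_v e$ means that $v$ prefers $f$ to $e$. Subgraphs inherit the rankings, and isolated nodes are permitted. All degrees are at most $\Delta$, where $\Delta\ge2$.

For a matching $M$, let $V(M)$ be the set of matched nodes. An edge $e\notin M$ is \emph{unstable}, or a blocking pair, if each of its endpoints either is unmatched or prefers $e$ to its edge in $M$. A matching without unstable edges is \emph{stable}; every instance has one \cite{gs}.

\begin{definition}[\cite{fkps}]
We call $M$ \emph{$\epsilon$-stable} if at most $\epsilon\size{M}$ edges are unstable relative to it.
\end{definition}

\subsection{Model of Distributed Computing}

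We work in the port-numbering model, as in \cite{fkps}. The nodes of $\G$ are anonymous processors. In one synchronous time step, each of them exchanges messages with its neighbours and computes locally. A node starts with its colour, its ports in order of preference, the bound $\Delta$, and the accuracy parameter. After $T$ steps it must name its partner, if it has one. There are no random bits, and the number $n$ of nodes is unknown. All constants hidden by $O(\cdot)$ are absolute.

\subsection{Statement of Results}

The main theorem of \cite{fkps} gives an $\epsilon$-stable matching in time $4+2\Delta^2/\epsilon$. Our main result replaces one factor $\Delta$ by a polylogarithm.

\begin{theorem}\label{thm:main}
For $0<\epsilon\le1$, a deterministic distributed algorithm finds an $\epsilon$-stable matching in time $T=O(\epsilon^{-1}\Delta\log^3\Delta)$.
\end{theorem}

A simple example in Section~\ref{sec:lower} shows that $T\ge\lfloor\Delta/2\rfloor/(18\epsilon)-2$ is necessary. Hence the exponents of both $\Delta$ and $1/\epsilon$ are the best possible. We have not been able to decide whether the factor $\log^3\Delta$ can be removed.

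Theorem~\ref{thm:main} follows from a stronger statement, in which all instability is confined to a few nodes.

\begin{theorem}\label{thm:nodes}
For $0<\delta\le1$, a deterministic distributed algorithm finds in time $T=O(\delta^{-1}\log^3\Delta)$ a set $Z$ of nodes and a stable matching $M$ of $\G-Z$ such that $\size{Z}\le\delta\size{M}$. Its messages have $O(\log(\Delta/\delta))$ bits.
\end{theorem}

Later work \cite{or,cc} compares the number of unstable edges to $\size{E}$ instead of $\size{M}$. For this weaker guarantee, polylogarithmic dependence on $\Delta$ is enough.

\begin{theorem}\label{thm:edges}
For $0<\epsilon\le1$, a deterministic distributed algorithm finds a matching with at most $\epsilon\size{E}$ unstable edges in time $T=O(\epsilon^{-1}\log^5\Delta)$.
\end{theorem}

All three theorems hold for lists with ties, where an unstable edge must be a strict improvement for both endpoints. Indeed, such an edge remains unstable when the ties are broken by port numbers. We therefore assume strict preferences from now on. We have not optimised the constants, and they are large.

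\subsection{Overview}

Section~\ref{sec:motivation} gives the lower bound and explains the idea of the algorithm, and Section~\ref{sec:related} discusses earlier work. The algorithm is described in Section~\ref{sec:algorithm} and analysed in Section~\ref{sec:analysis}. We derive Theorems \ref{thm:main}--\ref{thm:edges} in Section~\ref{sec:applications}.

\section{Motivation and Implications}\label{sec:motivation}

\subsection{Quadratic vs.\ Linear}\label{sec:lower}

Throughout the paper, $\nu$ denotes the size of a maximum matching of $\G$. By K\H{o}nig's theorem, $\G$ has a vertex cover of size $\nu$, and so $\size{E}\le\Delta\nu$.

The quadratic bound of \cite{fkps} has two sources. After $k$ rounds of the Gale--Shapley algorithm, up to $\size{E}/k\le\Delta\nu/k$ red nodes may still be proposing, and each of them may have $\Delta$ unstable edges. We attack the first factor $\Delta$ by reducing the number of edges to $O(\nu)$. One factor $\Delta$ has to remain.

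\begin{proposition}\label{prop:lower}
An algorithm that finds an $\epsilon$-stable matching needs $T\ge\lfloor\Delta/2\rfloor/(18\epsilon)-2$ steps. This holds even with unique identifiers and shared random bits, and even if the expected number of unstable edges is only required to be at most $\epsilon\,\mathbb{E}\size{M}$.
\end{proposition}

\begin{proof}
Let $s=\lfloor\Delta/2\rfloor$. Take layers $U_1,\dots,U_{2T+4}$ of $s$ nodes each, and join consecutive layers completely. Each node prefers the previous layer to the next one, and ranks the nodes of a layer by their index in it. There are two such instances, one for each colour of $U_1$. Assign the identifiers by a uniformly random permutation.

Let $X_i$ be the number of edges of $M$ between $U_i$ and $U_{i+1}$, with $X_0=0$. An edge from an unmatched node of $U_i$ to a node of $U_{i+1}$ that has no partner in $U_i$ is unstable. The number of these edges is
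\[
 u_i=(s-X_{i-1}-X_i)(s-X_i).
\]
Both factors are nonnegative and $s-X_i\ge X_{i+1}$, so
\[
 u_i\ge\max\{X_{i+1}-X_{i-1},0\}\,X_{i+1}\ge(X_{i+1}^2-X_{i-1}^2)/2.
\]
Summing over odd $i<j$ shows that there are at least $X_j^2/2$ unstable edges, for every even $j\le 2T+2$.

The nodes of $U_{T+2}$ and $U_{T+3}$ are at distance more than $T$ from both end layers. Thus exchanging the colours exchanges $\mathbb{E}X_{T+2}$ and $\mathbb{E}X_{T+3}$. Choose the instance in which the larger of these two values has the even index. If it is at least $s/3$, the expected number of unstable edges is at least $s^2/18$. Otherwise
$\mathbb{E}u_{T+3}\ge\mathbb{E}(s-X_{T+2}-X_{T+3})^2\ge s^2/9$.
As $\size{M}\le s(T+2)$, in both cases $\epsilon s(T+2)\ge s^2/18$.
\end{proof}

\subsection{Random Threshold vs.\ Fixed Threshold}

A fractional stable matching can be rounded by laying out the edges of each node along the interval $[0,1]$ and reading off the partners at a common threshold $\theta$ \cite{ts}. A local algorithm only obtains an approximate fractional solution, whose errors are small on average over $\theta$. A deterministic local algorithm can neither draw a common random threshold nor search the whole network for a good one.

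Our key observation is that, if the approximate solution satisfies all the stability inequalities, then its error is a \emph{convex} function of $\theta$ (Lemma~\ref{lem:convex}). A window around the fixed threshold $1/2$ is therefore never worse than average.

We exploit this by deliberately making every edge contribute to the error, each at least a constant fraction of an equal share. Then only a small fraction of the edges can lie inside the window. Each node cuts its list just after cumulative weight $1/2$. This halves our bound on the number of edges and hardly changes the set of nodes that are matched in a stable matching. We repeat the step $O(\log\Delta)$ times.

\section{Related Work}\label{sec:related}

\subsection{Distributed Almost Stable Matching}

The closest earlier work is that of Flor\'een et al.\ \cite{fkps}. To our knowledge, their $O(\Delta^2/\epsilon)$ is the best published bound for $\epsilon$-stability that does not depend on $n$. Their algorithm is much simpler than ours and has messages of constant size. We use it as our last step.

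Ostrovsky and Rosenbaum \cite{or} find a matching with at most $\epsilon\size{E}$ unstable edges by means of $O(\epsilon^{-3}\log n)$ maximal matching computations. This gave them a deterministic running time of $O(\epsilon^{-3}\log^5n)$, and faster maximal matching algorithms have since lowered the power of $\log n$. Chang and Chatterjee \cite{cc} obtain the same guarantee in expectation in time $O(\epsilon^{-4}\log(1/\epsilon))$ with shared random bits, and in $O(\epsilon^{-1}\log n)$ additional steps with private ones. They also note an $\Omega(1/\epsilon)$ lower bound. If messages are unbounded, solving each cluster of a randomised low-diameter decomposition \cite{mpx} exactly takes $O(\epsilon^{-1}\log n)$ steps.

To obtain $\epsilon$-stability from these guarantees, one replaces $\epsilon$ by about $\epsilon/\Delta$. The resulting bounds either grow with $n$ or have a higher power of $\Delta$ than the bound of \cite{fkps}. For the measure $\epsilon\size{E}$ itself, Theorem~\ref{thm:edges} is at once deterministic, independent of $n$, and linear in $1/\epsilon$. The algorithms above remain faster when $\epsilon$ is constant and $\Delta$ is polynomial in $n$.

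Kipnis and Patt-Shamir \cite{kp} prove lower bounds polynomial in $n$ for exact stability and for a rank-based relaxation of it. Hirvonen and Ranjbaran \cite{hr} study instances with common preferences.

\subsection{Fractional Stable Matchings}

The inequalities $F_e(x)\ge0$ below are the stability constraints of Vande Vate \cite{vv} and Rothblum \cite{rothblum}. Their complementarity with the variables $x_e$ goes back to Roth, Rothblum, and Vande Vate \cite{rrv}, and Lemma~\ref{lem:compare} is a quantitative relative of their duality argument. The interval layout in Lemma~\ref{lem:convex} is that of Teo and Sethuraman \cite{ts}. Lemma~\ref{lem:paths} adapts the standard proof that all stable matchings match the same nodes \cite{gale-sotomayor}.

\subsection{Monotone Complementarity Problems}

The vector computed in each of our phases is a rough analogue of a point on the central path of a monotone linear complementarity problem \cite{kmny}. We find it by a variant of Korpelevich's extragradient method \cite{korpelevich}, in the multiplicative form of Nemirovski's mirror-prox \cite{nemirovski}. We prove all the properties of the iteration that we need.

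\section{Algorithm}\label{sec:algorithm}

Let $H$ be a subgraph of $\G$, and let $x$ be a nonnegative vector indexed by its edges. Write
\[
 \mass{x}=\sum_e x_e,\qquad
 x(v)=\sum_{e\ni v}x_e,\qquad
 x(v,e)=\sum_{f\succ_v e}x_f .
\]
We call $x(v)$ the \emph{load} of $v$. The \emph{slack} of an edge $e=\{u,v\}$ is the affine function
\[
 F_e(x)=x(u,e)+x(v,e)+x_e-1 .
\]
If each node knows $x$ on its own edges, then one exchange of messages tells it the slacks of these edges.

Given $\Delta$ and $\delta$, set
\begin{gather*}
 h=\frac1{200},\qquad \eta=\frac1{600},\qquad \beta=\frac12+\eta,\qquad
 J=\max\{0,\lceil\log_2\Delta\rceil-6\},\\
 k=\lceil 42000(J+1)/\delta\rceil,\qquad
 \tau=200k\lceil\log_2(4\Delta)\rceil .
\end{gather*}
The algorithm maintains a subgraph, initially $\G$. An edge leaves the subgraph as soon as one of its endpoints \emph{discards} it. A node that has discarded an edge is \emph{marked}. There are $J$ \emph{phases}, followed by a \emph{proposal stage}.

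\paragraph{Phase $j=1,\dots,J$.}
Put $d=2^{J+7-j}$, $K=kd$, and $\rho=h/K$. Let $\lceil a\rceil_\rho$ be the least multiple of $\rho$ that is at least $a$.
\begin{enumerate}
\item Each node with more than $K$ edges discards all but its $K$ best edges.
\item On the remaining edges, set $z^0_e=\lceil1/\Delta\rceil_\rho$. For $t=0,\dots,\tau-1$, compute
\begin{align*}
 x^t_e&=z^t_e\bigl(1-2hF_e(z^t)\bigr),\\
 w^t_e&=z^t_e\bigl(1-hF_e(x^t)+h^2F_e(x^t)^2\bigr),\\
 z^{t+1}_e&=\lceil w^t_e\rceil_\rho+\rho .
\end{align*}
\item Set $\bar x=\tau^{-1}\sum_{t=0}^{\tau-1}x^t$ and $y=\frac{k}{k-1}\,\bar x$.
\item Each node $v$ discards every incident edge $e$ with $y(v,e)\ge\beta$.
\end{enumerate}

\paragraph{Proposal stage.}
Let $H^*$ be the subgraph left after the phases. Starting from the empty matching, repeat the following Gale--Shapley round $k$ times in $H^*$. A red node is \emph{active} if it is unmatched and has an edge along which it has not yet proposed.
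\begin{enumerate}
\item Each active node proposes along the best such edge.
\item Each blue node keeps the best among its current partner and its new proposers. The others are left unmatched.
\end{enumerate}
The output $M$ is the final matching. The set $Z$ consists of the nodes that are still active, together with the marked nodes that are unmatched.

\section{Analysis}\label{sec:analysis}

\subsection{Matched nodes and the gap}

We begin with two ways of comparing matchings. In this subsection $H$ is any subgraph of $\G$.

\begin{lemma}\label{lem:paths}
Let $N$ be a stable matching of $H$ and let $M$ be any matching of $H$. If a node set $X$ meets every edge of $H$ that is unstable relative to $M$, then $\size{V(N)\mathbin{\triangle}V(M)}\le2\size{X}$.
\end{lemma}

\begin{proof}
The nodes in $V(N)\mathbin{\triangle}V(M)$ are the ends of the path components of $N\mathbin{\triangle}M$. These paths are node-disjoint, so it suffices to show that each contains an edge that is unstable relative to $M$.

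Suppose that a path with edges $e_i=\{v_{i-1},v_i\}$, $i=1,2,\dots$, contains none. Then each $e_i$ lies in one of the two matchings and is not unstable relative to the other. The node $v_0$ is unmatched in the matching that avoids $e_1$. Hence $e_2$ exists and $e_2\succ_{v_1}e_1$. In the same way, $e_i\succ_{v_{i-1}}e_{i-1}$ implies that $e_{i+1}$ exists and $e_{i+1}\succ_{v_i}e_i$. The path never ends, a contradiction.
\end{proof}

In particular, all stable matchings of $H$ match the same set of nodes. We denote this set by $S(H)$.

Define the \emph{gap} of a vector $x$ by $g(x)=\sum_e x_eF_e(x)$. For any vectors $x,y$ and any node $v$, expanding the product $x(v)y(v)$ gives
\begin{equation}\label{eq:node}
 \sum_{e\ni v}x_e\Bigl(y(v,e)+\frac{y_e}2\Bigr)+
 \sum_{e\ni v}y_e\Bigl(x(v,e)+\frac{x_e}2\Bigr)=x(v)y(v).
\end{equation}
Summing over $v$ with $y=x$, we get $g(x)=\frac12\sum_v x(v)^2-\mass{x}$. Thus $g$ is convex. Summing over $v$ with general $x$ and $y$, we get
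\begin{equation}\label{eq:polar}
 \sum_e x_eF_e(y)+\sum_e y_eF_e(x)
 =g(x)+g(y)-\frac12\sum_v\bigl(x(v)-y(v)\bigr)^2 .
\end{equation}
Call $y$ \emph{feasible} if $y_e\ge0$ and $F_e(y)\ge0$ for all edges $e$ of $H$. The loads of a feasible vector may exceed $1$. We identify a matching with its indicator vector.

\begin{lemma}\label{lem:compare}
Let $y$ be feasible, let $N$ be a matching of $H$, and let $U$ be the set of edges of $H$ that are unstable relative to $N$. Then
\[
 \frac12\sum_v\bigl(y(v)-N(v)\bigr)^2\le g(y)+\sum_{e\in U}y_e .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:polar} with $x=N$. We have $g(N)=0$ and $\sum_{e\in N}F_e(y)\ge0$. Moreover, $F_e(N)=-1$ for $e\in U$, and $F_e(N)\ge0$ for $e\notin U$.
\end{proof}

\subsection{Cutting the lists}

Let $y$ be feasible in $H$. Let $H'$ be the result of applying Step~4 to $H$ and $y$, and put $Y=\{v:y(v)\ge\beta\}$. Only nodes of $Y$ discard edges, and such a node prefers every edge that it retains to every edge that it discards. We first show that $Y$ nearly contains $S(H)$ and is nearly contained in $S(H')$.

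\begin{lemma}\label{lem:safe}
We have $\size{S(H)\setminus Y}\le9g(y)$ and $\size{Y\setminus S(H')}\le g(y)/\eta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:compare} to a stable matching of $H$. Then $U$ is empty, and each node of $S(H)\setminus Y$ contributes at least $(1-\beta)^2/2\ge1/9$ to the left-hand side. This proves the first bound.

Next apply the lemma, still in $H$, to a stable matching $N$ of $H'$. Each edge of $U$ was discarded by some $v\in Y$. This $v$ is unmatched in $N$, since otherwise it would prefer its edge in $N$. The edges that $v$ discards have total weight at most $y(v)-\beta$. Therefore
\[
 \sum_{v\in Y\setminus S(H')}\frac{y(v)^2}2
 \le g(y)+\sum_{v\in Y\setminus S(H')}\bigl(y(v)-\beta\bigr).
\]
The second bound follows because $a^2/2-a+\beta\ge\beta-1/2=\eta$ for every real~$a$.
\end{proof}

Call an edge $e$ \emph{inner} if $y(v,e)+y_e\le\beta$ at both of its endpoints $v$. Any other edge of $H'$ has an endpoint $v$ with $y(v,e)<\beta<y(v,e)+y_e$. Such a node belongs to $Y$ and has only one edge with this property. Hence
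\begin{equation}\label{eq:boundary}
 \text{at most $\size{Y}\le2\mass{y}/\beta\le4\mass{y}$ edges of $H'$ are not inner.}
\end{equation}
The inner edges account for only a small part of the gap.

\begin{lemma}\label{lem:convex}
The sum of $y_eF_e(y)$ over the inner edges is at most $2\eta\,g(y)$.
\end{lemma}

\begin{proof}
A \emph{point} is a pair $(e,s)$ with $0\le s\le y_e$. We measure sets of points by their total length. For $e=\{r,b\}$ with $r\in R$ and $b\in B$, define
\[
 p(e,s)=y(r,e)+s,\qquad q(e,s)=1-y(b,e)-y_e+s .
\]
Then $p-q=F_e(y)\ge0$. Over the edges of a red node $r$, the value $p$ sweeps the interval $[0,y(r)]$ once. Over the edges of a blue node $b$, the value $q$ sweeps $[1-y(b),1]$ once.

Let $W(\theta)$ be the measure of the set of points with $q<\theta\le p$. Then $W\ge0$ and $\int_{\mathbb{R}}W=\sum_e y_eF_e(y)=g(y)$. Because $q\le p$, the value $W(\theta)$ is the measure of $\{p\ge\theta\}$ minus that of $\{q\ge\theta\}$. For $0\le\theta\le1$ this gives
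\[
 W(\theta)=\sum_{r\in R}\max\{y(r)-\theta,0\}-\sum_{b\in B}\min\{y(b),1-\theta\}.
\]
So $W$ is convex on $[0,1]$. Consequently $W(\frac12+a)+W(\frac12-a)$ is nondecreasing in $a\in[0,\frac12]$, and
\[
 \int_{1-\beta}^{\beta}W(\theta)\,d\theta\le2\eta\int_0^1W(\theta)\,d\theta\le2\eta\,g(y).
\]
Every point of an inner edge $e$ has $1-\beta\le q\le p\le\beta$. Thus $e$ contributes the full amount $y_eF_e(y)$ to the integral on the left.
\end{proof}

\subsection{Computing the weights}

We now analyse Steps 2 and 3 of one phase. All degrees are at most $\min\{\Delta,K\}$ after Step~1. Since $1-a+a^2>0$ for all real $a$, we have
\begin{equation}\label{eq:round}
 z^t_e\ge\rho,\qquad w^t_e>0,\qquad w^t_e+\rho\le z^{t+1}_e\le w^t_e+2\rho .
\end{equation}

\begin{lemma}\label{lem:load}
For all $t\le\tau$ and all nodes $v$, we have $z^t(v)\le4$. For all $t<\tau$ and all edges $e$, we have $0.93z^t_e\le x^t_e\le1.01z^t_e$ and $-1\le F_e(x^t)\le8$.
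\end{lemma}

\begin{proof}
Initially $z^0(v)\le1+K\rho\le4$. Suppose that all loads of $z^t$ are at most $4$. Then $-1\le F_e(z^t)\le7$. This gives the bounds on $x^t_e$, and they in turn give the bounds on $F_e(x^t)$.

Fix $v$ and put $s=z^t(v)$. For $e\ni v$ we have $F_e(x^t)\ge0.93\bigl(z^t(v,e)+z^t_e/2\bigr)-1$. By \eqref{eq:node}, it follows that $\sum_{e\ni v}z^t_eF_e(x^t)\ge0.465s^2-s$. Therefore
\begin{align*}
 z^{t+1}(v)&\le s-h(0.465s^2-s)+64h^2s+2K\rho\\
 &=s+h(2+1.32s-0.465s^2).
\end{align*}
The last expression is increasing on $[0,4]$ and equals $4-0.16h$ at $s=4$.
\end{proof}

Summing the loads over a vertex cover of size $\nu$, we obtain
\begin{equation}\label{eq:mass}
 \mass{z^t}\le4\nu,\qquad \mass{\bar x}\le5\nu,\qquad \mass{y}\le6\nu .
\end{equation}

\begin{lemma}\label{lem:step}
For all $t<\tau$, we have $h\,g(x^t)\le\mass{z^t}-\mass{w^t}$.
\end{lemma}

\begin{proof}
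Omit the superscript $t$, and put $\alpha_e=hF_e(z)$ and $\gamma_e=hF_e(x)$. Then $x_e=z_e(1-2\alpha_e)$ and $w_e=z_e(1-\gamma_e+\gamma_e^2)$, so
\begin{align*}
 h\,g(x)+\mass{w}-\mass{z}
 &=\sum_e z_e(\gamma_e^2-2\alpha_e\gamma_e)\\
 &=\sum_e z_e(\gamma_e-\alpha_e)^2-\sum_e z_e\alpha_e^2 .
\end{align*}
Let $\sigma_v=\sum_{f\ni v}z_f\size{\alpha_f}$. For $e=\{u,v\}$, the definition of $F_e$ gives $\size{\gamma_e-\alpha_e}\le2h(\sigma_u+\sigma_v)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:load} give $\sigma_v^2\le4\sum_{f\ni v}z_f\alpha_f^2$. Hence
\[
 \sum_e z_e(\gamma_e-\alpha_e)^2\le8h^2\sum_v z(v)\sigma_v^2\le256h^2\sum_e z_e\alpha_e^2 .
\]
The claim follows from $256h^2\le1$.
\end{proof}

\begin{lemma}\label{lem:weights}
Suppose that the phase starts with at most $d\nu$ edges. Then $y$ is feasible in the graph left by Step~1, every edge $e$ of this graph satisfies $y_eF_e(y)\ge1/(3K)$, and $g(y)\le22\nu/k$.
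\end{lemma}

\begin{proof}
By Lemma~\ref{lem:load} and \eqref{eq:round}, we have $w^t_e+\rho\le2.01z^t_e\le3x^t_e$. Thus
\[
 \ln\frac{z^{t+1}_e}{w^t_e}\ge\ln\Bigl(1+\frac{\rho}{w^t_e}\Bigr)
 \ge\frac{\rho}{w^t_e+\rho}\ge\frac{\rho}{3x^t_e}.
\]
Since $1-a+a^2\ge\exp(-a)$ for $\size{a}\le1$, it follows that
\[
 hF_e(x^t)\ge\ln\frac{z^t_e}{w^t_e}\ge\frac{\rho}{3x^t_e}-\ln\frac{z^{t+1}_e}{z^t_e}.
\]
Sum over $t$ and divide by $h\tau$. The logarithms add up to $\ln(z^\tau_e/z^0_e)\le\ln(4\Delta)\le h\tau/k$. As $F_e$ is affine and $a\mapsto1/a$ is convex for $a>0$, we obtain
\[
 F_e(\bar x)\ge\frac1{3K\bar x_e}-\frac1k .
\]
Put $\lambda=k/(k-1)$. Then $y=\lambda\bar x$ and $F_e(y)=\lambda\bigl(F_e(\bar x)+1/k\bigr)$. Hence $y_eF_e(y)\ge1/(3K)$, and since $y_e>0$, the vector $y$ is feasible.

By Lemma~\ref{lem:step} and \eqref{eq:round}, we have $h\,g(x^t)\le\mass{z^t}-\mass{z^{t+1}}+2\rho d\nu$. The convexity of $g$, together with \eqref{eq:mass} and $h\tau\ge k$, now gives
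\[
 g(\bar x)\le\frac{\mass{z^0}}{h\tau}+\frac{2d\nu}{K}\le\frac{6\nu}k .
\]
Finally, $g(y)=\lambda^2\bigl(g(\bar x)+\mass{\bar x}/k\bigr)\le22\nu/k$, because $\lambda^2\le2$.
\end{proof}

\subsection{Progress and deficit}

If $H$ is the current subgraph, define the \emph{deficit} to be the number of marked nodes outside $S(H)$. It is initially zero.

\begin{lemma}\label{lem:phase}
A phase that starts with at most $d\nu$ edges ends with at most $d\nu/2$ edges, and it increases the deficit by at most $14000\nu/k$.
\end{lemma}

\begin{proof}
Let $H_0$, $H$, and $H'$ be the subgraphs at the start of the phase, after Step~1, and after Step~4, respectively. By Lemmas \ref{lem:convex} and~\ref{lem:weights}, the number of inner edges is at most
\[
 3K\cdot2\eta\cdot22\nu/k=132\eta d\nu\le d\nu/4 .
\]
By \eqref{eq:boundary} and \eqref{eq:mass}, the graph $H'$ has at most $24\nu$ other edges. This is at most $d\nu/4$ since $d\ge128$, and the first claim follows.

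Let $C$ be the set of nodes that discard edges in Step~1. Then $\size{C}\le2d\nu/K=2\nu/k$. Every edge of $H_0$ that is unstable relative to a stable matching of $H$ meets $C$. So Lemma~\ref{lem:paths} gives $\size{S(H_0)\setminus S(H)}\le2\size{C}$.

All newly marked nodes lie in $C\cup Y$. Hence a node that counts towards the deficit after the phase, but did not count before it, belongs to one of the sets
\[
 C,\qquad S(H_0)\setminus S(H),\qquad S(H)\setminus Y,\qquad Y\setminus S(H').
\]
By Lemmas \ref{lem:safe} and~\ref{lem:weights}, their total size is at most $3\size{C}+609g(y)\le14000\nu/k$.
\end{proof}

The last lemma is essentially the argument of Flor\'een et al.\ \cite{fkps}, applied to $H^*$.

\begin{lemma}\label{lem:gs}
Let $A$ be the set of nodes that are active at the end of the proposal stage. Then $A$ meets every edge of $H^*$ that is unstable relative to $M$, and $\size{A}\le\size{E(H^*)}/k$.
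\end{lemma}

\begin{proof}
Let $e\notin M$ be an edge of $H^*$ with red endpoint $r$. If $r$ has proposed along $e$, then the blue endpoint has a partner that it prefers to $r$. If not, then $r$ is either active or matched along a better edge. This proves the first claim.

The number of matched red nodes never decreases, since a matched blue node stays matched. An unmatched red node that has tried all its edges stays unmatched. So the number of active nodes never increases, and each of the $k$ rounds has at least $\size{A}$ proposals. No edge carries two proposals.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Proof of Theorems \ref{thm:main} and~\ref{thm:nodes}}

Initially there are at most $\Delta\nu\le2^{J+6}\nu$ edges. By induction, Lemma~\ref{lem:phase} applies to every phase. Thus $H^*$ has at most $64\nu$ edges, and the final deficit is at most $14000J\nu/k$.

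The nodes of $Z$ are unmatched, so $M$ is a matching of $\G-Z$. Let $e$ be an edge of $\G$ that is unstable relative to $M$. If $e$ is in $H^*$, it meets $A\subseteq Z$ by Lemma~\ref{lem:gs}. Otherwise some endpoint $v$ discarded $e$. This node is marked and prefers all its edges in $H^*$ to $e$. So it must be unmatched, and $v\in Z$. Hence $M$ is stable in $\G-Z$.

A marked unmatched node either counts towards the deficit or belongs to $S(H^*)\setminus V(M)$. By Lemmas \ref{lem:paths} and~\ref{lem:gs}, the latter set has at most $2\size{A}$ elements, and $\size{A}\le64\nu/k$. Therefore
\[
 \size{Z}\le3\size{A}+\frac{14000J\nu}k\le\frac{14000(J+1)\nu}k\le\frac{\delta\nu}3 .
\]
The set $V(M)\cup Z$ meets every edge of $\G$, so $\nu\le2\size{M}+\size{Z}\le2\size{M}+\nu/3$. Thus $\nu\le3\size{M}$ and $\size{Z}\le\delta\size{M}$.

The running time is $O(J\tau+k)=O(\delta^{-1}\log^3\Delta)$. Apart from signals of constant size, the messages are the sums $z^t(v,e)$ and $x^t(v,e)$. Since $1/\rho=200K$ is an integer, they are multiples of $\rho^2/100$, and by Lemma~\ref{lem:load} they lie in $[0,5]$. Each therefore fits in $O(\log K)=O(\log(\Delta/\delta))$ bits. This proves Theorem~\ref{thm:nodes}.

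For Theorem~\ref{thm:main}, take $\delta=\epsilon/\Delta$. Every unstable edge meets $Z$, so there are at most $\Delta\size{Z}\le\epsilon\size{M}$ of them. \qed

\subsection{Proof of Theorem~\ref{thm:edges}}

The set $Z$ of Theorem~\ref{thm:nodes} is small, but it may consist of nodes of unusually high degree. We repair this by raising a degree threshold step by step, in the spirit of Ostrovsky and Rosenbaum \cite{or}.

Let $I=\lfloor\log_2\Delta\rfloor+1$ and $\delta=\epsilon/(28I)$. Let $V_i$ be the set of nodes whose degree in $\G$ is at least $2^i$. Then $\size{V_i}\le2\size{E}/2^i$ and $V_I=\emptyset$. For $i=0,\dots,I$, we construct a matching $M_i$ and node sets $D_i$ and $Z_i$ such that
\begin{enumerate}
\item[(a)] $M_i$ is a stable matching of $\G-(D_i\cup Z_i)$,
\item[(b)] $\size{Z_i}\le\delta\size{V_i}$,
\item[(c)] the degrees in $\G$ of the nodes of $D_i$ sum to at most $28i\delta\size{E}$.
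\end{enumerate}
Then $Z_I$ is empty and $M_I$ has at most $\epsilon\size{E}$ unstable edges. For $i=0$, apply Theorem~\ref{thm:nodes} to $\G$ and take $D_0=\emptyset$.

Let $i\ge1$, and call a node \emph{light} if it is not in $V_i$. Let $D'$ consist of $D_{i-1}$ and the light nodes of $Z_{i-1}$. Let $L$ be the set of edges of $M_{i-1}$ with two light endpoints, and put $M'=M_{i-1}\setminus L$. Form $H$ from $\G-D'$ by removing every edge $e$ such that either both endpoints of $e$ are light, or some light endpoint of $e$ is matched in $M_{i-1}$ along an edge that it prefers to $e$.

Apply Theorem~\ref{thm:nodes} to $H$, obtaining $Z_i$ and a stable matching $M''$ of $H-Z_i$. Let $M_i$ consist of $M''$ and the edges of $L$ that avoid $V(M'')\cup Z_i$. Let $D_i$ consist of $D'$ and the light nodes of $V(M_{i-1})\setminus V(M_i)$. Every edge of $H$ meets $V_i$, so $\size{M''}\le\size{V_i}$ and (b) holds.

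For (a), note first that $M_i$ is a matching that avoids $D_i\cup Z_i$. By construction, every light node outside $D_i$ is at least as well off in $M_i$ as in $M_{i-1}$. Let $e$ be an edge that avoids $D_i\cup Z_i$. If $e$ is in $H$, it is not unstable, because $M''\subseteq M_i$ is stable in $H-Z_i$. If both endpoints of $e$ are light, then $e$ avoids $D_{i-1}\cup Z_{i-1}$, so one of them likes its edge in $M_{i-1}$ at least as much as $e$. In the remaining case a light endpoint has the same property by the definition of $H$. In these last two cases that endpoint is no worse off in $M_i$, so again $e$ is not unstable.

For (c), observe that $M'$ is a matching of $H$. An endpoint of an edge of $L$ prefers all its edges in $H$ to that edge, and every other node has the same partner, or none, in both $M'$ and $M_{i-1}$. So an edge of $H$ that is unstable relative to $M'$ is also unstable relative to $M_{i-1}$, and it must meet $Z_{i-1}$. Comparing both $M'$ and $M''$ with a stable matching of $H$ by Lemma~\ref{lem:paths}, we get
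\[
 \size{V(M')\mathbin{\triangle}V(M'')}\le2\size{Z_{i-1}}+2\size{Z_i}.
\]
A node of $V(M_{i-1})\setminus V(M_i)$ lies in $V(M')\setminus V(M'')$, or is the partner in $L$ of a node of $V(M'')\setminus V(M')$, or lies on an edge of $L$ that meets $Z_i$. Counting also the light nodes of $Z_{i-1}$, we obtain
\[
 \size{D_i\setminus D_{i-1}}\le3\size{Z_{i-1}}+4\size{Z_i}\le7\delta\size{V_{i-1}}\le28\delta\size{E}/2^i .
\]
All these nodes have degree less than $2^i$, which proves (c).

The construction makes $I+1$ calls to the algorithm of Theorem~\ref{thm:nodes}, with $O(1)$ further steps per call. The total time is $O(I\delta^{-1}\log^3\Delta)=O(\epsilon^{-1}\log^5\Delta)$. \qed

\end{document}
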